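\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Wav}{\mathscr{W}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Strong asymptotics and universality for Sobolev orthogonal polynomials with competing and multi-cut weights}
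\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the polynomials $P_n$, $n=N+\Oh(1)$, orthogonal with respect to
$$\langle P,Q\rangle_S=\int_\R PQ\,\e^{-Nv_0}\dd x+\frac{\mu}{N^2}\int_\R P'Q'\,\e^{-Nv_1}\dd x ,$$
where $v_0,v_1$ are polynomials and the equilibrium measure may have any number of cuts. For distinct potentials, $P_n'$ is given up to an error of order $1/N$ by an ordinary orthogonal polynomial for an explicit weight, constrained to vanish at certain points in the gaps. A maximum weight matching decides which constraints are present, and when one is released a positive proportion of the zeros can leave the real line. For a common potential we allow any number of derivatives, and show that all zeros are real for large $N$ and that the projection kernel has the sine and Airy limits. For distinct potentials the sine limit persists where the first weight dominates, and elsewhere in the bulk it holds up to a function of one variable.
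\end{abstract}

\tableofcontents

\section{Introduction}

To approximate a function and its derivatives simultaneously by a polynomial of degree less than $N$, one projects it orthogonally in a Sobolev space. For exponential weights the relevant inner product is
\begin{equation}\label{ip}
\langle P,Q\rangle_S=\sum_{k=0}^r\frac{\mu_k}{N^{2k}}\int_\R P^{(k)}Q^{(k)}\,\e^{-Nv_k}\dd x,\qquad \mu_0=1,\quad \mu_k\geq0,
\end{equation}
where the $v_k$ are real polynomials of positive even degree with positive leading coefficients. Let $P_n$ be the monic orthogonal polynomials and $h_n=\langle P_n,P_n\rangle_S$. Put $v=\min_kv_k$, $w=\e^{-Nv}$ and $\partial=N^{-1}\mathrm{d}/\mathrm{d}z$. The projection is $f\mapsto\int\KK_N(\cdot,y)f(y)w(y)\dd y$, where
\begin{equation}\label{kernel}
\KK_N(x,y)=\sum_{n<N}\frac{P_n(x)\,LP_n(y)}{h_n},\qquad LP=\frac1w\sum_{k=0}^r\mu_k(-\partial)^k\big(\e^{-Nv_k}\partial^kP\big).
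\end{equation}

For $r=1$ and $v_0=v_1$, Little \cite{Little} recently expressed $P_n$, the dual polynomial $LP_n$ and $\KK_N$ through a Riemann--Hilbert problem of size $\deg v$. He left open their asymptotics as $N\to\infty$, singling out the balanced regime of fixed $\mu_1$. He also asked how far the theory extends to different potentials and to more derivatives. In this article we solve the asymptotic problem, and we do so in both of these wider settings.

We first fix the setting. Let $\nu$ be the equilibrium measure of $v$, which is the probability measure minimising $-\iint\log|x-y|\dd\nu\dd\nu+\int v\dd\nu$, and let $S$ be its support. There is a constant $\ell$ such that
$$u(z)=2\int\log|z-t|\dd\nu(t)-\ell$$
satisfies $u\le v$ on $\R$ and $u=v$ on $S$. We consider two cases.
\begin{itemize}
\item[(A)] $r$ is arbitrary and $v_0=\dots=v_r$.
\item[(B)] $r=1$, $\mu_1=\mu>0$ is fixed, and $v_0(x)\neq v_1(x)$ for all $x\in S$.
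\end{itemize}
In (B) either weight may dominate on any given part of $S$. In both cases $v$ is analytic near $S$. Define
\begin{equation}\label{GR}
G(z)=\int\frac{\dd\nu(t)}{z-t},\qquad R(z)=\int\frac{v'(z)-v'(t)}{z-t}\dd\nu(t).
\end{equation}
Then $R$ is analytic near $S$ and $R=G(v'-G)$. The set $S$ is a finite union of intervals, called \emph{cuts}, on which $\nu$ has density $\rho=\pi^{-1}(R-v'^2/4)^{1/2}$ \cite{DKM}. Our hypotheses are
$$\text{(H1)}\quad u<v\ \text{ on }\R\setminus S,\qquad\qquad\text{(H2)}\quad R>0\ \text{ on }S .$$
The second says that $v'\ne0$ at those points of $S$ where $\rho$ vanishes. No convexity is assumed. Let $U$ be a small fixed real neighbourhood of $S$. Our main results are as follows.

\begin{enumerate}
\item In case (A), $P_n$ agrees up to an error of order $1/N$ with the ordinary orthogonal polynomial for the weight $(\sum_k\mu_kR^k)w$ on $U$. For large $N$ its zeros are real and simple (Theorem \ref{thmA}). The $\mu_k$ may grow like any power of $N$.
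\item In case (B), $P_n'/n$ agrees to the same accuracy with the monic polynomial of degree $n-1$ that minimises
$$\int_UQ^2\Big(\frac{\e^{-Nv_0}}{R}+\mu\,\e^{-Nv_1}\Big)\dd x\qquad\text{subject to } Q=0\text{ on }Z$$
(Theorem \ref{thmB}). Here $Z$ consists of some of the local maxima of $u$ in the gaps of $S$. It is read off from a maximum weight matching between the local maxima of $u|_\R$ and the intervals that they bound, assuming that there is no tie (Definition \ref{defmatch}).
\item If a local maximum in a gap is missing from $Z$, then a positive proportion of the zeros of $P_N$ or of $P_{N+1}$ are non-real (Corollary \ref{corzeros}).
\item In case (A), $\KK_N$ has the sine limit in the bulk, and for regular $v$ it has the Airy limit at the edges. In case (B) the sine limit holds where $v_0<v_1$, and it holds up to a function of $y$ alone where $v_1<v_0$ (Corollary \ref{coruniv}).
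\end{enumerate}

The matching has a simple meaning. A primitive of an oscillating polynomial is an oscillating function plus a constant, and the constant jumps across each local maximum of $u$ in a gap. The inner product tolerates such a jump only if a neighbouring interval carries so little of the weight $\e^{-Nv_0}$ that it can absorb the constant. Each interval has only one constant to offer.

We now compare with earlier work, which is surveyed in \cite{MX}. Relative asymptotics off the real line for the weight $\e^{-x^4}$ were found in \cite{CMM} for a fixed parameter and in \cite{AMPR} for a balanced one. The reality of the zeros for this weight is proved in \cite{MB}. For convex potentials and a fixed parameter, $P_n'$ behaves like an ordinary orthogonal polynomial \cite{GLM}. The idea that a balanced inner product acts like a single effective measure goes back to \cite{AMR}, for coherent pairs on an interval; see \cite{MS} for the circle. All these results concern a connected support. For fixed measures on several intervals, Gautschi and Kuijlaars \cite{GK} found the limit distribution of the critical points and studied the non-real zeros. We know of no earlier strong asymptotics for multi-cut or competing exponential weights, and of no earlier scaling limit for $\KK_N$.

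We do not use the Riemann--Hilbert problem of \cite{Little}. Instead we construct approximate solutions to all orders and control the error by positivity of \eqref{ip}. Several ingredients have well-known antecedents. Lemma \ref{disc} is the usual discretisation of a potential \cite{TotikBook}. Lemma \ref{waves}(1) is an asymptotic form of the differential equation for orthogonal polynomials \cite{CI}. The finite rank comparison of kernels in Theorem \ref{thmA} is in the spirit of \cite{Widom}. The reduction to a finite matrix indexed by barriers and wells is familiar from the Witten Laplacian \cite{HKN}, and the expansion of its determinant is the classical one for trees \cite{GG}.

\subsection{Notation}

\begin{enumerate}
\item We write $\hbar=1/N$, $\partial^*=v'-\partial$ and $\omega=\e^{Nu/2}$. Unless stated otherwise, all degrees are at most $N+\Oh(1)$, and the indices $n,k$ of orthogonal polynomials are $N+\Oh(1)$. The space of polynomials of degree at most $k$ is $\Pol_k$. Coefficients may be complex, and \eqref{ip} is extended bilinearly.
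\item We let $p_k$ be the orthonormal polynomials for $w$, and $K_N(x,y)=\sum_{k<N}p_k(x)p_k(y)$. Errors are measured against the envelope
$$\En=|p_N|+|p_{N-1}|+\omega .$$
We shall see that $\En\asymp\omega$ on compact sets away from the points of $S$ where $\rho$ vanishes.
\item We put $\Omega_\epsilon=\{z:\dist(z,S)<\epsilon\}$. ``Near $S$'' means on some $\Omega_\epsilon$ independent of $N$. The set $U$ is $\overline{\Omega_\epsilon}\cap\R$ for a sufficiently small $\epsilon$.
\item We put $\|T\|_\infty=\max_S|T|/\omega$ and $\|T\|_W^2=\int|T|^2W\dd x$, while $\|T\|_S$ is the norm of \eqref{ip}. The Cauchy transform is $\mathcal C f(z)=(2\pi\ii)^{-1}\int_\R f(x)(x-z)^{-1}\dd x$.
\item The positive constants $c,C,\delta$ do not depend on $N$. The letter $s$ denotes a fixed integer which may be taken as large as we please. The exponents in $N^C$ and $\hbar^{s-C}$ do not depend on $s$, although implied constants and neighbourhoods may.
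\end{enumerate}

\section{Asymptotic analysis}

We assume (H1) throughout.

\subsection{Weighted polynomials}

The function $u$ is Lipschitz. The Bernstein--Walsh inequality and Cauchy's estimate on discs of radius $1/N$ therefore give
\begin{equation}\label{BW}
|T(z)|+|\partial T(z)|\le C\|T\|_\infty(1+|z|)^C\omega(z).
\end{equation}
By (H1), $\int(1+|x|)^C\omega^2w\dd x$ is bounded, and the part of it outside any neighbourhood of $S$ is exponentially small. We use this freely to discard tails. Locally off $S$ we have $\omega=|\e^{Ng}|$ with $g'=G$. So for analytic $f$, Cauchy's estimate gives
\begin{equation}\label{WKB}
f=\Oh(\omega^{\pm1})\quad\Longrightarrow\quad\partial f=\pm Gf+\Oh(\hbar\,\omega^{\pm1})
\end{equation}
locally uniformly off $S$.

Call a weight $W=hw$ \emph{admissible} if $0\le h\le C$ on $\R$, and $h$ is analytic with $c\le|h|\le C$ near $S$. The function $h$ may depend on $N$. If $\|T\|_\infty$ is attained at $x$, then \eqref{BW} shows that $|T|\ge\frac12\|T\|_\infty\omega(x)$ on an interval of length $c/N$ about $x$. Hence
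\begin{equation}\label{Nik}
c\|T\|_W\le\|T\|_\infty\le CN^{1/2}\|T\|_W .
\end{equation}

\begin{lemma}\label{disc}
Let $N'\in\{N,N/2\}$ and $k=N'+\Oh(1)$. There is a monic polynomial $\tau$ of degree $k$, with zeros in $S$, such that $|\tau|\le C\e^{N'(u+\ell)/2}$ on compact sets. The bound $|\tau|\ge c\,\e^{N'(u+\ell)/2}$ holds on compact subsets of $\C\setminus S$. It also holds at some real point within $\Oh(1/N)$ of any given point of $S$ where $\rho>0$.
\end{lemma}
\begin{proof}
For each cut $I$ choose an integer $k_I=N'\nu(I)+\Oh(1)$, so that $\sum k_I=k$. Let $\nu'=\sum_Ik_I\nu|_I/\nu(I)$. Then $\int\log|z-t|\dd\nu'=N'(u+\ell)/2+\Oh(1)$ on compact sets. Split the cuts into intervals $\Delta$ of $\nu'$-mass one, and put a zero of $\tau$ at each centre of mass $t_\Delta$. We must estimate
$$\sum_\Delta\int_\Delta\log\Big|\frac{z-t_\Delta}{z-t}\Big|\dd\nu'(t).$$

On each cut, $\rho$ is comparable to a product of positive powers of distances to finitely many points. So its maximum on any subinterval is comparable to its mean there. Moreover $\nu'(\Delta_1)/\nu'(\Delta_2)\ge c(|\Delta_1|/|\Delta_2|)^\gamma$ for subintervals $\Delta_1\subset\Delta_2$ and some $\gamma$. It follows that only boundedly many $\Delta$ satisfy $\dist(z,\Delta)<|\Delta|$. Each of these contributes at most $C$, and at least $-C$ if $|z-t_\Delta|\ge c|\Delta|$.

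Every other $\Delta$ contributes $\Oh(|\Delta|^2/\dist(z,\Delta)^2)$, since the linear Taylor term integrates to zero. Let $\Delta_0$ be the interval of the same cut closest to $z$. Boundedly many $\Delta$ lie within $|\Delta_0|$ of it. If $\dist(\Delta,\Delta_0)\asymp2^j|\Delta_0|$ with $j\geq0$, then the interval spanned by the two has mass at least $c2^j$, so $|\Delta|/\dist(z,\Delta)\le C2^{-j/\gamma}$. For each $j$ these ratios have a bounded sum, so the total contribution is bounded. For the last assertion take an endpoint of one of the $\Delta$.
\end{proof}

\begin{lemma}\label{OP}
Let $W$ be admissible, with monic and orthonormal polynomials $\pi_k$ and $\hat\pi_k$.
\begin{enumerate}
\item We have $\|\pi_k\|_W\asymp\e^{N\ell/2}$, and $|T|\le C\|T\|_W\,\omega$ on compact subsets of $\C\setminus S$.
\item For small $\epsilon$, $\mathcal C(\hat\pi_kW)=\Oh(1/\omega)$ locally uniformly in $\Omega_\epsilon\setminus S$.
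\item On $\R$ we have $|T|\le N^C\|T\|_W(|\hat\pi_k|+|\hat\pi_{k-1}|)$ for $T\in\Pol_{k-1}$. On compact subsets of $\R\setminus S$ we have $|\hat\pi_k|+|\hat\pi_{k-1}|\ge c\,\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g_S$ be the Green function of $\overline\C\setminus S$ with pole at infinity. Let $\eta_z$ be the density of harmonic measure, which is $\Oh(\dist(x,\partial S)^{-1/2})$ for $z$ away from $S$. For $T\in\Pol_k$, subharmonicity and Jensen's inequality give
$$\log\Big|\frac{T(z)}{\omega(z)}\Big|^2-2(k-N)g_S(z)\le\int_S\eta_z\log\Big|\frac T\omega\Big|^2\dd x\le\log\int_S|T|^2w\dd x+\int_S\eta_z\log\eta_z\dd x .$$
The last term is bounded. This proves the pointwise bound. Letting $z\to\infty$ gives $\|\pi_k\|_W\ge c\,\e^{N\ell/2}$, and comparison with $\tau$ gives the reverse inequality.

(2) Take $N'=N$ and $\deg\tau=k$. By orthogonality $\mathcal C(\hat\pi_kW)=\tau^{-1}\mathcal C(\tau\hat\pi_kW)$. The function $\e^{-N\ell/2}\tau\hat\pi_kW$ is bounded in $L^1$. Near real points of $\Omega_\epsilon\setminus S$ it is analytic and exponentially small, so the contour can be deformed there.

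(3) Let $K$ be the reproducing kernel of $\Pol_{k-1}$ in $L^2(W)$, and let $a_k=\|\pi_k\|_W/\|\pi_{k-1}\|_W\asymp1$. The Christoffel--Darboux formula gives $K(x,x)=a_k(\hat\pi_k'\hat\pi_{k-1}-\hat\pi_k\hat\pi_{k-1}')$. By \eqref{BW} and \eqref{Nik}, both derivatives have norm at most $N^C$, so their values are at most $N^CK(x,x)^{1/2}$. Hence $K(x,x)^{1/2}\le N^C(|\hat\pi_k|+|\hat\pi_{k-1}|)$, which is the first claim. Off $S$, \eqref{WKB} gives $K(x,x)\le C\omega(|\hat\pi_k|+|\hat\pi_{k-1}|)$, while $K(x,x)\ge\tau(x)^2/\|\tau\|_W^2\ge c\,\omega^2$ with $\deg\tau=k-1$.
\end{proof}

\subsection{Waves}

We now introduce a class of functions on which $\partial^*\partial$ acts, to leading order, as multiplication by $R$.

\begin{definition}\leavevmode
\begin{enumerate}
\item A \emph{wave} is a function $f=f_N$, analytic on a fixed $\Omega_\epsilon$, which has a \emph{partner} $\tilde f$ with the following properties. The partner is analytic on $\Omega_\epsilon\setminus\R$ and continuous up to $\R$ from both sides. Its boundary values satisfy $\tilde f_+-\tilde f_-=fw$. Finally, $f=\Oh(\omega)$ and $\tilde f=\Oh(1/\omega)$ locally uniformly in $\Omega_\epsilon\setminus S$. The class of waves is denoted by $\Wav$.
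\item An \emph{exterior functional} is a map $\Phi(T)=\int T\omega^{-1}\dd\mathfrak m$, where the complex measure $\mathfrak m=\mathfrak m_N$ has bounded total variation and is supported in a fixed compact subset of $\C\setminus S$. The letter $\Phi$ always denotes such a functional, not necessarily the same one each time.
\end{enumerate}
\end{definition}

Let $\Gamma_I$ be the anticlockwise contour at a small fixed distance from a cut $I$, and let $U_I$ be the real interval that it encloses. Collapsing the contour gives
\begin{equation}\label{collapse}
\int_{U_I}fTw\dd x=-\oint_{\Gamma_I}\tilde fT\dd z,\qquad f\in\Wav,
\end{equation}
so the left side is an exterior functional of $T$.

\begin{lemma}\label{waves}
Let $W$ be admissible.
\begin{enumerate}
\item The class $\Wav$ is closed under $\partial$ and under multiplication by bounded analytic functions. If $f\in\Wav$ then $\partial^*\partial f-Rf\in\hbar\Wav$.
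\item We have $\hat\pi_k\in\Wav$. Near $S$, every wave equals $A\hat\pi_k+B\hat\pi_{k-1}$ with $A,B$ analytic and bounded. In particular waves are $\Oh(\En)$ near $S$. A polynomial wave is $\Oh(\En)$ on every compact set and has bounded norm in $L^2(W)$.
\item The polynomial $Q\in\Pol_{k-1}$ such that $\int QTW\dd x=\Phi(T)$ for all $T\in\Pol_{k-1}$ is a wave.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The partner of a product is obtained by multiplying $\tilde f$ by the same factor. The partner of $\partial f$ is $(\partial+v')\tilde f$. Near a real point off $S$, the jump $fw$ is analytic and exponentially smaller than $1/\omega$, by (H1). Thus $\tilde f$ continues across $\R$ with the same bound, and \eqref{WKB} applies to it. So $\partial$ multiplies $f$ by $G$ and its partner by $v'-G$, up to errors $\Oh(\hbar\omega)$ and $\Oh(\hbar/\omega)$. Both $X=G$ and $X=v'-G$ satisfy $(v'-X)X=R$.

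(2) By Lemma \ref{OP}, $\hat\pi_k$ is a wave with partner $\tilde\pi_k=h^{-1}\mathcal C(\hat\pi_kW)$. By Liouville's theorem, $\Delta=\hat\pi_k\tilde\pi_{k-1}-\hat\pi_{k-1}\tilde\pi_k$ equals $-1/(2\pi\ii a_kh)$. Put
$$A=(f\tilde\pi_{k-1}-\tilde f\hat\pi_{k-1})/\Delta,\qquad B=(\tilde f\hat\pi_k-f\tilde\pi_k)/\Delta .$$
These functions have no jump on $\R$. They are bounded on each $\Gamma_I$, and hence inside it. Outside these contours a polynomial wave is $\Oh((1+|z|)^C\omega)$ by the maximum principle.

(3) We have $Q=\int K(\cdot,z)\omega(z)^{-1}\dd\mathfrak m(z)$. By the Christoffel--Darboux formula and Lemma \ref{OP}(1), this has the form $A\hat\pi_k+B\hat\pi_{k-1}$ near $S$, with $A,B$ analytic and bounded.
\end{proof}

\subsection{A common potential}

\begin{theorem}\label{thmA}
Consider case \textup{(A)} and assume \textup{(H1)}. Suppose either that the $\mu_k$ are bounded, or that $\mu_k\le N^C$ and \textup{(H2)} holds. Put $\sigma=\sum_k\mu_kR^k$ and $\bar\mu=\sum_k\mu_k$, and let $\pi_n$ be the monic orthogonal polynomials for the weight $\sigma w$ on $U$. Then for $n=N+\Oh(1)$, uniformly on compact subsets of $\C$,
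\begin{gather*}
P_n=\pi_n+\Oh(\hbar\,\e^{N\ell/2}\En),\qquad LP_n=\sigma\pi_n+\Oh(\hbar\bar\mu\,\e^{N\ell/2}\En),\qquad h_n=(1+\Oh(\hbar))\int_U\pi_n^2\,\sigma w\dd x,\\
\KK_N(x,y)=K_N(x,y)+\Oh(\En(x)\En(y)).
\end{gather*}
For large $N$ the zeros of $P_n$ are real and simple, and they interlace with those of $\pi_{n-1}$.
\end{theorem}
\begin{proof}
Since $R\ge0$ on $S$, either assumption makes $W=\bar\mu^{-1}\sigma w\chi_U$ admissible. Here $L=\sum\mu_k(\partial^*)^k\partial^k$. By Lemma \ref{waves}(1) and induction, $\bar\mu^{-1}(Lf-\sigma f)\in\hbar\Wav$ for every wave $f$. So by \eqref{collapse}, every polynomial wave $F$ satisfies
\begin{equation}\label{symbA}
\bar\mu^{-1}\langle F,T\rangle_S=\int FTW\dd x+\hbar\Phi(T)+\Oh(\e^{-\delta N})\|T\|_\infty .
\end{equation}
Start with $F_0=\e^{-N\ell/2}\pi_n$. Given $F_{j-1}$, let $F_j\in\Pol_{n-1}$ represent in $L^2(W)$ the negative of the functional that $F_{j-1}$ produces in \eqref{symbA}. Each $F_j$ is a wave. By \eqref{Nik} and $\|T\|_w\le\|T\|_S$, the sum $F=\sum_{j\le s}\hbar^jF_j$ satisfies $|\langle F,T\rangle_S|\le\hbar^{s-C}\|T\|_S$ for all $T\in\Pol_{n-1}$. The difference $E=\e^{-N\ell/2}P_n-F$ lies in $\Pol_{n-1}$. Taking $T=\overline E$ gives
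$$\|E\|_S+\|E\|_\infty=\Oh(\hbar^{s-C}).$$
The formulas for $P_n$ and $h_n$ follow. So does the one for $LP_n$, where away from $S$ we use \eqref{WKB}.

Let $y$ be a zero of $\pi_{n-1}$. By Lemmas \ref{OP}(3) and \ref{waves}(2), both $(F-F_0)(y)$ and $E(y)$ are $\Oh(\hbar)|\hat\pi_n(y)|$. Thus $P_n$ has the sign of $\pi_n$ at every zero of $\pi_{n-1}$, which proves the statement on zeros.

Finally, $L$ raises degrees by at most $b=r(\deg v-2)$. So the Sobolev projection onto $\Pol_{N-1}$ fixes $p_k$ for $k<N$ and annihilates it for $k\ge N+b$. Hence
$$\KK_N(x,y)-K_N(x,y)=\sum_{k=N}^{N+b-1}\Big(p_k(x)-\sum_{n=N}^k\frac{\langle p_k,P_n\rangle_S}{h_n}P_n(x)\Big)p_k(y).$$
By \eqref{symbA} we have $\|p_k\|_S^2\le C\bar\mu$, and $h_n\asymp\bar\mu\,\e^{N\ell}$. The right side is therefore $\Oh(\En(x)\En(y))$.
\end{proof}

\subsection{Peaks, basins and matchings}

From here until the end of Section \ref{sectwo} we consider case (B) and assume (H1) and (H2). We write $w_0=\e^{-Nv_0}$ and $w_1=\mu\e^{-Nv_1}$, and introduce the admissible weight
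\begin{equation}\label{Weff}
W=(w_0/R+w_1)\chi_U .
\end{equation}
The difficulty is that $\|T\|_S$ no longer controls $\|T\|_w$ up to a power of $N$.

On $\R$ the function $u$ is $C^1$, with $u=v$ on $S$ and $u''<0$ off $S$. So it has finitely many local maxima $c_1<\dots<c_d$, which we call \emph{peaks}. They divide $\R$ into closed intervals $B_0,\dots,B_d$, which we call \emph{basins}. On $B_i$ the function $u$ strictly decreases to its minimum at a point $x_i\in S$ and then strictly increases. By (H2), $\rho>0$ at each $x_i$ and at each peak in $S$. The peaks outside $S$ are exactly the zeros of $G$. Since $u$ increases with $|\operatorname{Im}z|$, we have the following fact.
\begin{equation}\label{path}
\text{If }\operatorname{Re}z\in B_i,\text{ then $u$ strictly increases along the path }x_i\to\operatorname{Re}z\to z .
\end{equation}

\begin{definition}\label{defmatch}
Let $m_i=\min_{B_i}v_0$. A \emph{matching} is a possibly empty set of pairs $(c_j,B_i)$ with $i\in\{j-1,j\}$, in which no peak or basin occurs twice. Its \emph{weight} is the sum of $m_i-u(c_j)$ over its pairs. We assume that
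$$\text{(H3)}\quad\text{all matchings of maximum weight use the same set of peaks.}$$
These peaks are called \emph{open} and the others \emph{closed}. We let $Z$ be the set of closed peaks outside $S$.
\end{definition}

Hypothesis (H3) can fail only if the numbers $m_i$ and $u(c_j)$ satisfy a non-trivial linear relation with coefficients $0,\pm1$.

Let $\mathsf A$ be the matrix with rows $j=1,\dots,d$ and columns $i=0,\dots,d$ whose non-zero entries are $\mathsf A_{jj}=\e^{Nm_j/2}/\omega(c_j)$ and $\mathsf A_{j,j-1}=-\e^{Nm_{j-1}/2}/\omega(c_j)$. Put $\mathsf X=(\mathbb I+\mathsf A\mathsf A^{\mathsf T})^{-1}$, and let $\mathsf Z$ be the coordinate projection onto the closed peaks.

\begin{lemma}\label{match}
The matrices $\mathsf X-\mathsf Z$ and $\mathsf X\mathsf A$ are exponentially small.
\end{lemma}
\begin{proof}
Given a set of peaks and a set of basins, there is at most one matching that uses exactly these. So by the Cauchy--Binet formula, $\det(\mathbb I+\mathsf A\mathsf A^{\mathsf T})$ is the sum of $\e^{N\cdot\text{weight}}$ over all matchings. By Cramer's rule, $\mathsf X_{jj}$ is the fraction of this sum contributed by the matchings that avoid $c_j$. By (H3) it is exponentially close to $\mathsf Z_{jj}$. Since $0\le\mathsf X\le\mathbb I$, for $j\ne k$ we have
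$$\mathsf X_{jk}^2\le\min\{\mathsf X_{jj}\mathsf X_{kk},\,(1-\mathsf X_{jj})(1-\mathsf X_{kk})\},$$
which is exponentially small. Finally $\mathsf X\mathsf A(\mathsf X\mathsf A)^{\mathsf T}=\mathsf X-\mathsf X^2$.
\end{proof}

For a peak $c_j\notin S$ and a small fixed $\epsilon$, define the exterior functional
$$\Lambda_j(T)=\frac{N}{\kappa_j\,\omega(c_j)}\int_{c_j-\epsilon}^{c_j+\epsilon}T\dd x,\qquad\kappa_j=\Big(\frac{4\pi N}{|u''(c_j)|}\Big)^{1/2}.$$
Write $T\e^{-Ng}$ as a Cauchy integral over a circle about $c_j$ and apply Laplace's method to the Cauchy kernel. This gives
\begin{equation}\label{Laplace}
\Lambda_j(T)=T(c_j)/\omega(c_j)+\hbar\Phi(T).
\end{equation}

\begin{lemma}\label{apriori}
Let $T$ be a polynomial with $\|T\|_S\le1$.
\begin{enumerate}
\item We have $\|\partial T\|_\infty\le CN^{1/2}$.
\item For bounded $z$ with $\operatorname{Re}z\in B_i$ we have $|T(z)|\le N^C(\e^{Nm_i/2}+\omega(z))$. Near a cut on which $v_0=v$ we have $\e^{Nm_i/2}\le\omega(z)$.
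\item If $c_j\in Z$, then $\Lambda_j(\partial T)$ is exponentially small.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $T$ real.

(1) Let $M=\|\partial T\|_\infty$ be attained at $x\in S$. Then $|\partial T|\ge\frac12M\omega(x)$ on an interval of length $c/N$ about $x$. If $v_1=v$ there, this gives $\|T\|_S^2\ge cM^2/N$. If $v_0=v$ there, integration shows that $|T|\ge cM\omega(x)$ on a quarter of the interval, with the same conclusion.

(2) By (1) and \eqref{path}, $|T(z)-T(x_i)|\le N^C\omega(z)$. Within $1/N$ of a minimum of $v_0$ on $B_i$ there is a point $y\in B_i$ with $|T(y)|\le CN^{1/2}\e^{Nm_i/2}$. Also $\omega(y)\le C\e^{Nm_i/2}$, because $u\le v_0$. Hence $\xi_i=\e^{-Nm_i/2}T(x_i)$ is $\Oh(N^C)$, and the bound follows.

Now let $v_0=v$ on a cut $I$. If $\operatorname{Re}z\in I\cap B_i$, then $m_i\le u(\operatorname{Re}z)\le u(z)$. At an endpoint $b\in B_i$ of $I$ we have $v_0'(b)\ne0$. So $m_i<u(b)$, and this inequality persists near $b$.

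(3) We have
$$(\mathsf A\xi)_j=\frac{T(x_j)-T(x_{j-1})}{\omega(c_j)}=\frac N{\omega(c_j)}\int_{x_{j-1}}^{x_j}\partial T\dd x=\Oh(N^C).$$
For $c_j\notin S$ this differs from $\kappa_j\Lambda_j(\partial T)$ by an exponentially small amount. By Lemma \ref{match}, $\mathsf Z\mathsf A\xi=\mathsf X\mathsf A\xi+(\mathsf Z-\mathsf X)\mathsf A\xi$ is exponentially small.
\end{proof}

\begin{lemma}\label{bumps}\leavevmode
\begin{enumerate}
\item There are $E_1,\dots,E_d\in\Pol_{n-2}$ with $\|E_j\|_\infty\le C$ and $E_j(c_i)=0$ for $i\ne j$, such that the matrix $\mathsf F_{ij}=N\omega(c_i)^{-1}\int_{x_{i-1}}^{x_i}E_j\dd x$ has a bounded inverse. If $c_j\notin S$, then $E_j(c_j)\asymp\omega(c_j)$.
\item Given $\Phi$ and bounded numbers $b_j$, there is a wave $Q\in\Pol_{n-2}$ such that $\Lambda_j(Q)=b_j$ for $c_j\in Z$ and
$$\int Q\,\partial T\,W\dd x=\Phi(\partial T)+\Oh(\e^{-\delta N})\|T\|_S,\qquad T\in\Pol_{n-1}.$$
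\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is an integer $\gamma$ such that $u\le u(c_i)-c|x-c_i|^\gamma$ on $[x_{i-1},x_i]$ for every $i$. Take $\tau$ from Lemma \ref{disc}, with $N'=N/2$ and a degree low enough that
$$E_j(z)=\e^{-N\ell/2}\tau(z)^2\prod_{i\ne j}(z-c_i)^{2\gamma}\in\Pol_{n-2}.$$
For $i\ne j$ we get $\mathsf F_{ij}=\Oh(N^{1-(2\gamma+1)/\gamma})=o(1)$. Also $E_j\ge0$ on $\R$. By Lemma \ref{disc} and \eqref{BW}, $E_j\ge c\,\omega(c_j)$ on an interval of length $c/N$ within $\Oh(1/N)$ of $c_j$. Hence $\mathsf F_{jj}\ge c$.

(2) Let $Q\in\Pol_{n-2}$ represent $\Phi+\sum_{c_j\in Z}\gamma_j\Lambda_j$ in $L^2(W)$. Testing on the $E_j$ and using \eqref{Laplace}, we see that the Gram matrix of the $\Lambda_j$ is bounded below. So bounded $\gamma_j$ can be chosen to give $\Lambda_j(Q)=b_j$. Now apply Lemmas \ref{waves}(3) and \ref{apriori}(3).
\end{proof}

\subsection{Piecewise primitives}

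We shall integrate a wave separately on each basin and then glue the pieces together. If $f$ is a polynomial on each basin, we compute $\langle f,T\rangle_S$ and $\|f\|_S$ basin by basin. We write
$$J_j(f)=\big(f(c_j-)-f(c_j+)\big)/\omega(c_j)$$
for its normalised jumps.

\begin{lemma}\label{parts}
Let $v_0=v$ on the cut $I$. Suppose that near $\Gamma_I$ the function $\varphi$ is analytic off $\R$ and is $\Oh(1/\omega)$. Suppose also that its jump across $\R$ continues analytically and is exponentially smaller than $1/\omega$. Then
$$\oint_{\Gamma_I}\varphi T\dd z=\oint_{\Gamma_I}\frac\varphi G\,\partial T\dd z+\hbar\Phi(\partial T)+\Oh(\hbar^s)\|T\|_S .$$
\end{lemma}
\begin{proof}
By (H2), $G\ne0$ near $\Gamma_I$. By \eqref{WKB}, $\varphi=-\partial(\varphi/G)+\hbar\varphi_1$, where $\varphi_1$ satisfies the same assumptions as $\varphi$. Integrate by parts and repeat with $\varphi_1$. On $\Gamma_I$ we have $|T|\le N^C\omega\|T\|_S$ by Lemma \ref{apriori}(2). So the boundary terms at the two real points of $\Gamma_I$ are exponentially small, and the remainder is $\Oh(\hbar^s)\|T\|_S$ after finitely many steps.
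\end{proof}

By Lemma \ref{waves}(1), the operator $\mathcal D=1-\partial R^{-1}\partial^*$ maps $\Wav$ into $\hbar\Wav$. For a polynomial wave $Q$ put
\begin{equation}\label{defF}
F=R^{-1}\partial^*\sum_{l=0}^{s+1}\mathcal D^lQ\in R^{-1}\partial^*Q+\hbar\Wav,\qquad\text{so that}\qquad\partial F-Q\in\hbar^{s+2}\Wav .
\end{equation}
On the strip $\operatorname{Re}z\in B_i$, define $Q^\flat$ by $\partial Q^\flat=Q$ and $Q^\flat(x_i)=F(x_i)$. The map $Q\mapsto Q^\flat$ is linear.

\begin{lemma}\label{flat}
Let $Q$ be a polynomial wave.
\begin{enumerate}
\item We have $|Q^\flat|\le N^C(1+|z|)^C\omega$ everywhere, and $Q^\flat=F+\Oh(\hbar^s\omega)$ near $S$. On compact sets avoiding $S$ and the peaks, $Q^\flat=Q/G+\Oh(\hbar\omega)$.
\item If $c_j\in S$, then $J_j(Q^\flat)=\Oh(\hbar^s)$. Otherwise $J_j(Q^\flat)=\kappa_j\Lambda_j(Q)+\Oh(\e^{-\delta N})$.
\item For every polynomial $T$,
$$\langle Q^\flat,T\rangle_S=\int Q\,\partial T\,W\dd x+\hbar\Phi(\partial T)+\Oh(\hbar^s)\|T\|_S .$$
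\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first bound follows from \eqref{BW} and \eqref{path}. Let $F$ be defined on $\Omega_\epsilon$ and let $z\in\Omega_{\epsilon/4}$. Follow the path \eqref{path} backwards from $z$ until it reaches $x_i$ or leaves $\Omega_{\epsilon/2}$, at a point $z'$ say. In the first case $Q^\flat(z')=F(z')$. In the second, both values are $\Oh(N^C\omega(z'))$, which is exponentially smaller than $\omega(z)$. Now integrate $\partial(Q^\flat-F)=\Oh(\hbar^{s+1}\omega)$ from $z'$ to $z$.

Away from $S$ and the peaks, two applications of \eqref{WKB} give $f=Q/G+\Oh(\hbar\omega)$ with $\partial f=Q+\Oh(\hbar^2\omega)$. We argue in the same way with $f$ in place of $F$, on a final stretch of the path of small fixed length.

(2) The first case follows from (1). For the second, note that $\omega(c_j)J_j(Q^\flat)=N\int_{x_{j-1}}^{x_j}Q\dd x+F(x_{j-1})-F(x_j)$.

(3) The term $\int Q\,\partial T\,w_1$ may be restricted to $U$ with an exponentially small error. The same is true of discarding $\int Q^\flat Tw_0$ and $\int_UQ\,\partial T\,w_0/R$ outside the intervals $U_I$ on which $v_0=v$. These claims follow from the Cauchy--Schwarz inequality and Lemma \ref{apriori}(1).

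On the remaining $U_I$, replace $Q^\flat$ by $F$, at a cost $\Oh(\hbar^s)\|T\|_S$. By \eqref{defF}, $Q$ has a partner $\tilde Q=(v'-G)\tilde F+\Oh(\hbar/\omega)$. Thus $\tilde F/G=\tilde Q/R+\Oh(\hbar/\omega)$. Lemma \ref{parts} and two applications of \eqref{collapse} give
$$\int_{U_I}FTw\dd x=\int_{U_I}\frac QR\,\partial T\,w\dd x+\hbar\Phi(\partial T)+\Oh(\hbar^s)\|T\|_S .\qedhere$$
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{glue}
Let $q\in\Pol_{n-1}$ be a wave with $\Lambda_j(q)=\Oh(\hbar)$ for $c_j\in Z$. Let $P$ be a polynomial with $\partial P-q\in\Pol_{n-2}$. Suppose that there are exterior functionals $\Phi_0,\Phi_0'$ such that, for all $T\in\Pol_{n-1}$,
\begin{align*}
\int q\,\partial T\,W\dd x&=\Phi_0(\partial T)+\hbar\Phi_0'(\partial T)+\Oh(\hbar^s)\|T\|_S,\\
\langle P,T\rangle_S&=\Phi_0(\partial T)+\Oh(\hbar^s)\|T\|_S .
\end{align*}
Then there are a polynomial $Q\in q+\hbar\Wav$ and constants $C_i=\Oh(\hbar^{s-C}\e^{Nm_i/2})$ such that
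$$\|\partial P-Q\|_\infty+\|P-Q^\flat\|_S=\Oh(\hbar^{s-C}),$$
and $P=Q^\flat+C_i+\Oh(\hbar^{s-C}\omega)$ for bounded $z$ with $\operatorname{Re}z\in B_i$.
\end{proposition}
\begin{proof}
By Lemma \ref{flat}(3), $\langle q^\flat,T\rangle_S=\Phi_0(\partial T)+\hbar\Phi_1(\partial T)+\Oh(\hbar^s)\|T\|_S$. Apply Lemma \ref{bumps}(2) to $-\Phi_1$ with $b_j=-N\Lambda_j(q)$, and add $\hbar$ times the resulting wave to $q$. This replaces $\hbar\Phi_1$ by some $\hbar^2\Phi_2$. Continue in the same way with $b_j=0$. After $s$ steps we have $Q\in q+\hbar\Wav$ with $Q-q\in\Pol_{n-2}$ and
\begin{equation}\label{quasi}
\Lambda_j(Q)=0\quad(c_j\in Z),\qquad\langle Q^\flat,T\rangle_S=\Phi_0(\partial T)+\Oh(\hbar^s)\|T\|_S\quad(T\in\Pol_{n-1}).
\end{equation}

It remains to remove the jumps $J=(J_j(Q^\flat))_j$. By Lemma \ref{flat}(2), $J=\Oh(N^{1/2})$ and $\mathsf ZJ=\Oh(\hbar^s)$. So by Lemma \ref{match}, the vector $\xi=\mathsf A^{\mathsf T}\mathsf XJ$ is exponentially small and $\mathsf XJ=\Oh(\hbar^s)$. Adding the constant $\xi_i\e^{Nm_i/2}$ on each $B_i$ changes the jumps to $J-\mathsf A\xi=\mathsf XJ$. These constants have Sobolev norm $\Oh(|\xi|)$.

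Next let $\check E_j(z)=N\int_{x_i}^zE_j$ for $\operatorname{Re}z\in B_i$. Then $J_i(\check E_j)=\mathsf F_{ij}$, and $\|\check E_j\|_S\le N^C$ by \eqref{path}. Put $y=-\mathsf F^{-1}\mathsf XJ=\Oh(\hbar^s)$. The function
$$\widetilde P=Q^\flat+\sum_i\xi_i\e^{Nm_i/2}\chi_{B_i}+\sum_jy_j\check E_j$$
on $\R$ has no jumps, and $\partial\widetilde P=Q+\sum y_jE_j$. It is therefore a single polynomial, with $P-\widetilde P\in\Pol_{n-1}$ and $\|\widetilde P-Q^\flat\|_S=\Oh(\hbar^{s-C})$. By \eqref{quasi},
$$\langle P-\widetilde P,T\rangle_S=\Oh(\hbar^{s-C})\|T\|_S,\qquad T\in\Pol_{n-1}.$$
Hence $\|P-\widetilde P\|_S=\Oh(\hbar^{s-C})$. Lemma \ref{apriori} now bounds $\partial P-Q$ and $C_i=P(x_i)-Q^\flat(x_i)$. The last formula follows by integrating $\partial P-Q$ along \eqref{path}.
\end{proof}

\subsection{Two potentials}\label{sectwo}

\begin{theorem}\label{thmB}
Consider case \textup{(B)} and assume \textup{(H1)--(H3)}. Let $n=N+\Oh(1)$, and let $W$ be given by \eqref{Weff}. Let $Q_n$ minimise $\int Q^2W\dd x$ among the real monic polynomials of degree $n-1$ that vanish on $Z$.
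\begin{enumerate}
\item Uniformly on compact subsets of $\C$,
$$\frac{P_n'}{n}=Q_n+\Oh(\hbar\,\e^{N\ell/2}\En),\qquad h_n=(1+\Oh(\hbar))\int Q_n^2W\dd x\asymp\e^{N\ell}.$$
\item There are constants $C_i=\Oh(\hbar\,\e^{N(m_i+\ell)/2})$ such that, for $\operatorname{Re}z\in B_i$,
$$P_n=C_i+\Oh(\hbar\,\e^{N\ell/2}\En)+\begin{cases}(v'Q_n-\hbar Q_n')/R&\text{near }S,\\ Q_n/G&\text{on compact sets avoiding $S$ and the peaks.}\end{cases}$$
At a peak $c_j\notin S$ they satisfy $C_j-C_{j-1}=\kappa_j\big(Q_n(c_j)+\Oh(\hbar\,\e^{N\ell/2}\omega(c_j))\big)$.
\item For real $x,y$ near $S$ with $x\in B_i$,
$$\KK_N(x,y)=K_N(x,y)+D_i(y)+\Oh(\En(x)\En(y)),\qquad D_i(y)=\Oh(\hbar\,\e^{Nm_i/2}\En(y)).$$
\end{enumerate}
Near a cut on which $v_0<v_1$, the terms $C_i$ and $D_i$ may be omitted.
\end{theorem}
\begin{proof}
Let $\varpi(z)=\prod_{c_j\in Z}(z-c_j)$. Then $Q_n/\varpi$ is a monic orthogonal polynomial for the admissible weight $\varpi^2W$. So $q=\e^{-N\ell/2}Q_n$ is a wave with $\|q\|_W\asymp1$, and $\Lambda_j(q)=\Oh(\hbar)$ for $c_j\in Z$ by \eqref{Laplace}.

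On $\Pol_{n-2}$ the functional $T\mapsto\int qTW$ vanishes on the multiples of $\varpi$. It therefore equals $\sum_{c_j\in Z}\gamma_jT(c_j)/\omega(c_j)$, and testing on the $E_j$ shows that the $\gamma_j$ are bounded. By \eqref{Laplace} and Lemma \ref{apriori}(3), Proposition \ref{glue} applies with $\Phi_0=0$ and $P=(N/n)\e^{-N\ell/2}P_n$.

Take $s$ large. The formula for $P_n'$ is immediate, and Lemma \ref{flat}(3) with $T=P$ gives the one for $h_n$. Part (2) follows from Lemma \ref{flat}(1),(2), the continuity of $P$ at $c_j$, and \eqref{Laplace}.

For (3), fix $y$ at a positive distance inside the contours $\Gamma_I$, and put $f=K_N(\cdot,y)/\En(y)$. By the Christoffel--Darboux formula and partial fractions,
$$\varphi(z):=\mathcal C(fw)(z)+\frac1{2\pi\ii\,\En(y)(z-y)}=a_N\frac{p_{N-1}(y)\,\mathcal C(p_Nw)(z)-p_N(y)\,\mathcal C(p_{N-1}w)(z)}{\En(y)(z-y)} .$$
So near each $\Gamma_I$ the function $\varphi$ has the properties required in Lemma \ref{parts}, uniformly in $y$. Collapsing the contour and taking the residue at $y$, we obtain
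\begin{align*}
\int_{U_I}fTw\dd x&=\chi_{U_I}(y)\frac{T(y)}{\En(y)}-\oint_{\Gamma_I}\varphi T\dd z,\\
\int_{U_I}\partial f\,\partial T\,w\dd x&=\chi_{U_I}(y)\frac{\partial^*\partial T(y)}{\En(y)}-\oint_{\Gamma_I}(\partial\varphi+v'\varphi)\,\partial T\dd z .
\end{align*}
Use the first identity and Lemma \ref{parts} on the cuts where $v_0=v$, and $\mu$ times the second on the cuts where $v_1=v$. The rest of $\langle f,T\rangle_S$ is $\Oh(\e^{-\delta N})\|T\|_S$, because $\|f\|_\infty\le N^C$. For $y$ close enough to $S$, Lemma \ref{apriori} gives the same bound for the term of $LT(y)/\En(y)$ that contains the larger of the two potentials. Hence
$$\langle f,T\rangle_S=LT(y)/\En(y)+\Phi_0(\partial T)+\Oh(\hbar^s)\|T\|_S$$
for some exterior functional $\Phi_0$.

By \eqref{kernel}, $\langle\KK_N(\cdot,y),T\rangle_S=LT(y)$ for $T\in\Pol_{N-1}$. So Proposition \ref{glue} applies with $n=N$ and $P=f-\KK_N(\cdot,y)/\En(y)$, where $q$ is given by Lemma \ref{bumps}(2) with $b_j=0$. Since $Q^\flat=\Oh(\En)$ near $S$, this proves (3). The final assertion follows from Lemma \ref{apriori}(2).
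\end{proof}

\subsection{Universality and non-real zeros}

We need two known results on the ordinary kernel. For $x_0\in S$ with $\rho(x_0)>0$,
\begin{equation}\label{sine}
\frac{\sqrt{w(x)w(y)}}{N\rho(x_0)}K_N(x,y)\to\frac{\sin\pi(a-b)}{\pi(a-b)},\qquad x=x_0+\frac a{N\rho(x_0)},\quad y=x_0+\frac b{N\rho(x_0)},
\end{equation}
uniformly for bounded real $a,b$. This holds for continuous potentials, provided that $v'$ and $\rho$ are continuous near $x_0$ \cite{LL,Totik}.

Next, call a polynomial $v$ \emph{regular} if (H1) holds, $\rho>0$ inside the cuts, and $\rho$ vanishes like a square root at their endpoints. Suppose that $v$ is regular and $\rho(x)\sim\pi^{-1}\beta^{3/2}(x_0-x)^{1/2}$ at a right endpoint $x_0$. Put $x=x_0+a(\beta N)^{-2/3}$ and $y=x_0+b(\beta N)^{-2/3}$. Then $\En(x)^2w(x)=\Oh(N^{1/3})$ and
\begin{equation}\label{airy}
\frac{\sqrt{w(x)w(y)}}{(\beta N)^{2/3}}K_N(x,y)\to\frac{\mathrm{Ai}(a)\mathrm{Ai}'(b)-\mathrm{Ai}'(a)\mathrm{Ai}(b)}{a-b},
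\end{equation}
and similarly at left endpoints \cite{DKMVZ,Kuij}.

\begin{corollary}[Universality]\label{coruniv}
Under the hypotheses of Theorem \ref{thmA}, \eqref{sine} holds with $\KK_N$ in place of $K_N$, and so does \eqref{airy} if $v$ is regular. Under those of Theorem \ref{thmB}, \eqref{sine} holds for $\KK_N$ if $v_0(x_0)<v_1(x_0)$. If $v_1(x_0)<v_0(x_0)$, it holds for $\KK_N(x,y)-D_i(y)$, where $x_0\in B_i$.
\end{corollary}
\begin{proof}
It suffices to show that $\En=\Oh(\omega)$ on a real interval about a point where $\rho>0$. Let $f$ be $p_N$ or $p_{N-1}$, and put $G_\pm=v'/2\mp\ii\pi\rho$ and $\psi=\partial f-G_-f$. Since $G_+G_-=R$, Lemma \ref{waves} gives $\partial\psi=G_+\psi+\Oh(\hbar\En)$. As $\operatorname{Re}G_+=u'/2$, both $|\psi|/\omega$ and its derivative are $\Oh(\En/\omega)$, which is bounded in $L^2$. So $\psi=\Oh(\omega)$, and $\operatorname{Im}\psi=-\pi\rho f$ gives the claim. If $x_0$ is a peak, Theorem \ref{thmB}(3) at $x=x_0$ shows that either choice of $i$ will do.
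\end{proof}

\begin{corollary}[Non-real zeros]\label{corzeros}
Under the hypotheses of Theorem \ref{thmB}, the normalised zero counting measures of $P_n'$ converge to $\nu$. Suppose that a peak $c_j\notin S$ is open, and put
$$\theta=\min_{i\in\{j-1,j\}}\nu\{x\in B_i:u(x)<u(c_j)\}>0 .$$
Then for all large $N$, at least one of $P_N$ and $P_{N+1}$ has at least $(\theta-o(1))N$ non-real zeros.
\end{corollary}
\begin{proof}
By Theorem \ref{thmB}(1), $\|P_n'/n\|_\infty\le N^C\e^{N\ell/2}$. So these monic polynomials are asymptotically extremal on $S$. Since $S$ has empty interior in $\C$ and connected complement, their zeros are distributed according to $\nu$ \cite[Theorem III.4.2]{ST}.

As $c_j\notin Z$, Lemma \ref{OP}(3) for the weight $\varpi^2W$ gives $|Q_n(c_j)|\ge c\,\e^{N\ell/2}\omega(c_j)$ for $n=N$ or $n=N+1$. By Theorem \ref{thmB}(2), $|C_i|\ge\e^{N\ell/2}\omega(c_j)$ for $i=j-1$ or $i=j$. Fix $\epsilon>0$. On the interval $\Delta=\{x\in B_i:u(x)<u(c_j)-\epsilon\}$ we have $P_n=C_i+\Oh(N^C\e^{N\ell/2}\omega)$, so $P_n$ has no zeros there. The derivative has at most $n-N\nu(\Delta)+o(N)$ real zeros outside $\Delta$. By Rolle's theorem, $P_n$ has at most two more real zeros than this. Now let $\epsilon\to0$.
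\end{proof}

\begin{remark}[The quartic double well]
Consider the inner product $\int(PQ+\lambda P'Q')\e^{-N\mathsf v}\dd x$ with $\mathsf v(x)=\frac14(x^2-t)^2$ and $t>2$. Here $S=\{|x^2-t|\le2\}$ and $R(x)=x^2$. The only peak is $0$, and its height is
$$\kappa_*=u(0)=\frac{t^2}4-\frac12\int_2^t\sqrt{y^2-4}\dd y>1=\max_Su .$$
If $\lambda\le N^C$, Theorem \ref{thmA} shows that all zeros are real for large $N$.

If $\lambda=N^{-2}\e^{\kappa N}$ with $\kappa>0$, we are in case (B) with $v_1=\mathsf v$ and $v_0=\mathsf v+\kappa$. Both possible pairs have weight $\kappa-\kappa_*$. So the peak is closed for $\kappa<\kappa_*$ and open for $\kappa>\kappa_*$. In the latter case take $n$ odd. Then $Q_{n-1}(0)=0$, so $Q_n(0)$ is large by Lemma \ref{OP}(3). The proof of Corollary \ref{corzeros} and the symmetry $x\mapsto-x$ show that $P_n$ has no zeros in a real neighbourhood of $S$. Thus all but $o(N)$ of its zeros are non-real. In particular, the growth restriction on the $\mu_k$ in Theorem \ref{thmA} cannot be dropped.
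\end{remark}

\section{Discussion}

Our results reduce Sobolev orthogonality to ordinary orthogonality for a weight $\e^{-Nv}$ multiplied by a function analytic near $S$. For regular analytic potentials, weights of this form are treated by steepest descent in \cite{DKMVZ,CFWW}, where the asymptotics are expressed through theta functions. The reduction itself does not use that analysis. For bounded $\mu_k$, Theorem \ref{thmA} even allows $\rho$ to vanish inside a cut or to higher order at an edge.

Theorem \ref{thmA} also explains the role of the extra conditions in \cite{Little}. There the dual polynomial is fixed by ordinary orthogonality together with $\deg v-2$ functionals built from Sibuya solutions. For $r=1$ the polynomial $1+\mu_1R$ has exactly that degree. The formula for $LP_n$ shows that, to leading order, the dual polynomial vanishes at its zeros. The spectral data of the Riemann--Hilbert problem thus enter the asymptotics only through $R$.

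Three questions are not settled here. First, Theorem \ref{thmB} bounds the constants $C_i$ and gives their differences across the gaps, but does not determine them completely. Near a cut where $v_1<v_0$, they can govern the zeros of $P_n$, although not those of $P_n'$. Secondly, we have excluded ties in the matching. At a tie the matrix $\mathsf X$ need not approach a projection, and we expect the constraints at $Z$ to be replaced by point masses of finite size. Thirdly, we have not treated distinct potentials with $r\ge2$, where the constants on the basins should become polynomials of degree less than $r$.

\end{document}
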